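\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Multiple Tiles in the Attractors of\\ Sigma-Delta Modulators with Linear Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-bit sigma-delta modulator with a constant input is a piecewise-affine map. When the input is irrational, its bounded attractors tile space with a finite multiplicity, and the spectral theory of the quantization error assumes that this multiplicity is one. We determine, in every order, whether a linear quantization rule guarantees a single tile. In order two it does if the quantizer is not overloaded, but there are globally stable linear rules that have at least two tiles and produce a subharmonic tone. In every higher order, and for almost every input, the multiplicity is unbounded even among linear rules that are never overloaded. None of these multiple attractors is a union of invariant tiles.
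\end{abstract}

\section{Introduction}
\label{sec:INTRO}

Many devices represent a continuous quantity by a rapid stream of binary decisions and use feedback to correct the resulting errors. Sigma-delta modulators are the standard example. A {\em one-bit modulator of order $m$} receives an input $x\in(0,1)$, emits an output $q\in\{0,1\}$, and updates a state $u\in\R^m$ by
\begin{equation}
u_1'=u_1+x-q\;,\qquad u_i'=u_i+u_{i-1}'\quad(i=2,\ldots,m)\;.
\label{eq:mod}
\end{equation}
The function that selects $q$ is the {\em quantization rule}. It is called {\em linear} if the regions $q=0$ and $q=1$ are separated by a hyperplane.

Such modulators are widely used for analog-to-digital conversion, almost always with linear rules \cite{ScTe05}. They also provide accurate one-bit approximations of bandlimited functions \cite{DaDe03,Gu03}. Much of the mathematical literature concerns stability, meaning boundedness of the state \cite{PiLo93,FaFe98,Yi02,JoKr26}.

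Boundedness alone does not determine the size or the spectrum of the error. For these one must know how the state is distributed. If $x$ is constant, then (\ref{eq:mod}) reduces modulo $\Z^m$ to a skew translation of the torus that does not depend on the rule. Suppose the attractor is a {\em tile}, that is, a fundamental domain for $\Z^m$. Then the modulator is isomorphic to the skew translation, and the error can be computed by Fourier analysis. This structure underlies the exact results for first-order modulators \cite{Gr89} and for ideal multi-bit modulators \cite{HeKu92}. G\"unt\"urk and Thao \cite{GuTh04} discovered that one-bit, second-order modulators also have tiles, and found them explicitly for particular rules. Lyapunov functions were later applied to the second-order case by Zeng and Thao \cite{Ze08}. Invariant tiles arise as well in error diffusion \cite{AdNo17}.

The general theorem, due to G\"unt\"urk and Thao \cite{GuTh05,GuTh}, is that for irrational $x$ a bounded attractor is a disjoint union of finitely many tiles. Their number is the {\em multiplicity}. The error analysis of \cite{GuTh05} assumes that it is one, and \cite[\S10]{GuTh05} poses the problem of deciding which stable modulators have a single tile, or at least a union of tiles each of which is invariant. For linear rules, every proof and every computation known to us has produced a single tile. It is therefore natural to ask whether linearity is sufficient.

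Here we answer this question in every order, both with and without the usual design requirement that the quantizer not be {\em overloaded} (Def.~\ref{def:over}). In order one the attractor is an interval of unit length. For order two, Thms.~\ref{th:single} and \ref{th:double} establish the following.
\begin{itemize}
\item If the quantizer is not overloaded, the attractor is a single tile.
\item There is an explicit interval of linear rules for which, at most small irrational inputs, every orbit enters one bounded set, yet the multiplicity is at least two.
\item When such a modulator is started from rest, its output contains a tone at frequency $x/2$. A single tile allows tones only at integer multiples of $x$.
\end{itemize}

One might conclude that overload is responsible for the additional tiles. Beyond order two this is not so. For every $m\ge3$, Thm.~\ref{th:main} establishes the following.
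\begin{itemize}
\item For almost every input there are linear rules whose multiplicity is as large as we please. It remains large for all nearby irrational inputs.
\item These modulators are stable, and are never overloaded, even when the input varies arbitrarily over nearly the whole of $(0,1)$.
\end{itemize}
In both families of examples the tiles cannot be chosen to be individually invariant. The results are collected in Table~\ref{tab:sum}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|c|}
 & $m=2$ & $m\ge3$\\ \hline
no overload & always one & unbounded\\ \hline
overload allowed & can exceed one & unbounded\\ \hline
\end{tabular}
\caption{The multiplicity of a stable one-bit modulator with the linear rule (\ref{eq:rule}) and an irrational input.}
\label{tab:sum}
\end{center}
\end{table}

We proceed in the following order. Multiplicity is defined in \S\ref{sec:FRAME}, where we also give two tools for estimating it. Second-order modulators without overload are treated in \S\ref{sec:SINGLE}. In \S\ref{sec:BURST} we describe overloaded second-order modulators through their bursts of ones, and in \S\ref{sec:DOUBLE} we show that their tiles can double. In \S\ref{sec:CYCLE} we introduce a piecewise-linear differential equation that approximates a modulator of higher order when the input is nearly rational. Its subharmonic solutions give the large multiplicities of \S\ref{sec:MAIN}. Remaining questions are discussed in \S\ref{sec:CONC}, and three longer proofs are placed in appendices.

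\section{A framework for counting tiles}
\label{sec:FRAME}

We assume $m\ge2$ and write a linear rule as
\begin{equation}
q=\begin{cases}0,& x+u_1+Y<\frac12\\[2pt] 1,& x+u_1+Y\ge\frac12\end{cases}\;,
\qquad Y=c_2u_2+\cdots+c_mu_m\;.
\label{eq:rule}
\end{equation}
For fixed $x$, any rule that selects $q=1$ on a half-space $b^{\sf T}u\ge b_0$, with $b_1>0$ and $b_m\ne0$, takes this form after a translation of $u_m$. Equations (\ref{eq:mod}) and (\ref{eq:rule}) define a piecewise-affine map
\begin{equation}
u'=f(u)=Lu+(x-q(u))\mathbf{1}\;,
\end{equation}
where $L$ is the lower triangular matrix of ones and $\mathbf 1=(1,\ldots,1)^{\sf T}$. We write $u^{(n)}$ for the points of an orbit and $q_n=q(u^{(n)})$.

The {\em quantizer error} is $e=x+u_1+Y-q$, so that
\begin{equation}
u_1'=e-Y\;.
\label{eq:eY}
\end{equation}

\begin{definition}[Overload]
The quantizer is {\em not overloaded} at $u$ if $-\frac12\le x+u_1+Y<\frac32$, or equivalently if $-\frac12\le e<\frac12$.
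\label{def:over}
\end{definition}

In this case $q$ is obtained by rounding. If $\{\cdot\}$ denotes the fractional part, then
\begin{equation}
e=B\!\left(x+u_1+Y+\tfrac12\right),\qquad B(\theta)=\{\theta\}-\tfrac12\;.
\label{eq:saw}
\end{equation}

Modulo $\Z^m$ the map $f$ becomes $T(\theta)=L\theta+x\mathbf 1$ on $\T^m=\R^m/\Z^m$. We use the following case of a theorem of Furstenberg \cite{Fu61}. Suppose that a map of a torus rotates $\theta_1$ irrationally, and adds to each later coordinate $\theta_i$ a constant plus an integer combination of $\theta_1,\ldots,\theta_{i-1}$ in which $\theta_{i-1}$ has a nonzero coefficient. Then the map is minimal, and Lebesgue measure is its only invariant probability measure. This applies to $T$ when $x$ is irrational.

\begin{definition}[Trapping Set]
A {\em trapping set} is a bounded Borel set $K$ of positive measure with $f(K)\subset K$. Its {\em attractor} is $\Gamma(K)=\bigcap_{n\ge0}f^n(K)$.
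\end{definition}

For any set $K$, let $K_\theta$ be the set of its points that are congruent to $\theta\in\T^m$. A tile is a Borel set for which almost every $K_\theta$ is a single point. The first lemma is the tiling theorem of \cite{GuTh05}. We include a proof of the version we need.

\begin{lemma}
Suppose $x$ is irrational and $K$ is a trapping set with attractor $\Gamma$. There is an integer $\kappa(K)\ge1$, the multiplicity, such that for almost every $\theta$ the set $\Gamma_\theta$ has $\kappa(K)$ points and $f:\Gamma_\theta\to\Gamma_{T\theta}$ is a bijection.
\label{le:mult}
\end{lemma}

\begin{proof}
Both branches of $f$ are invertible affine maps, so $\Gamma$ is Borel. The sets $f^n(K_{T^{-n}\theta})$ are finite and decrease with $n$, so they equal $\Gamma_\theta$ for large $n$. Hence $f(\Gamma_\theta)=\Gamma_{T\theta}$. The bounded function $\#\Gamma_\theta$ therefore does not increase under $T$, and by ergodicity it is almost everywhere constant. The projection of $K$ to $\T^m$ is forward invariant and has positive measure, hence full measure. So the constant is not zero.
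\end{proof}

Clearly $K\subset K_0$ implies $\kappa(K)\le\kappa(K_0)$. To obtain lower bounds we look for a phase that is determined modulo one by $\theta$, but modulo $k$ by the state.

\begin{lemma}
Suppose $x$ is irrational, $p$ and $d\ne0$ are coprime integers, $h=dx-p$, and $k\ge2$. Suppose that on a trapping set $K$ there is a Borel function $t:K\to\R/k\Z$ such that
\[
t(f(u))=t(u)+h\;,\qquad t(u)-du_1\ \text{is constant modulo one}\;.
\]
Then $k$ divides $\kappa(K)$. Moreover, if $K_0\supset K$ is a trapping set, then $\Gamma(K_0)$ is not a finite union of forward invariant tiles, even up to null sets.
\label{le:root}
\end{lemma}

\begin{proof}
The moduli of the Fourier coefficients of an $L^2$ eigenfunction of $T$ are constant along the orbits of $L^{\sf T}$ in $\Z^m$. The only finite orbits are the points $(j,0,\ldots,0)$. Thus the eigenvalues of $T$ are $\re^{2\pi\ri jx}$, $j\in\Z$.

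For $0<l<k$ let $g_l(\theta)=\sum_{u\in\Gamma(K)_\theta}\re^{2\pi\ri lt(u)/k}$. By Lem.~\ref{le:mult}, $g_l\circ T=\re^{2\pi\ri lh/k}g_l$ almost everywhere. If $lh/k-jx$ were an integer, then $k$ would divide both $ld$ and $lp$, and hence $l$. Therefore $g_l=0$. On $\Gamma(K)_\theta$ the function $t$ takes values among $k$ equally spaced points, and the vanishing of $g_1,\ldots,g_{k-1}$ means that it takes each equally often. So $k$ divides $\kappa(K)$.

If $\Gamma(K_0)$ were a union of invariant tiles, one of them would meet $K$ in a set of positive measure. After deleting a null set, this intersection would be a trapping set of multiplicity one that satisfies the hypotheses of the lemma. This is impossible.
\end{proof}

The last lemma says that a bounded orbit cannot make all of its decisions with a margin of safety.

\begin{lemma}
Suppose $x$ is irrational and $u^{(n)}$ is a bounded orbit. Let $n_0<n_1<\cdots$ have bounded gaps, and let $W_i$ be the word $q_{n_i}\cdots q_{n_{i+1}-1}$. Then for every $\delta>0$ there are $i,j$ with $|u^{(n_i)}-u^{(n_j)}|<\delta$ and $W_i\ne W_j$.
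\label{le:margin}
\end{lemma}

\begin{proof}
Assume not, and let $Z$ be the closure of $\{u^{(n_i)}\}$. The assignment of words extends to a locally constant function on $Z$. Applying to each point the branches of $f$ listed in its word gives a continuous map $g:Z\to Z$.

The orbit from time $n_0$ onward lies in finitely many invertible affine images of the compact set $Z$. Since $T$ is minimal, the integer translates of these images cover $\R^m$. By Baire's theorem $Z$ contains a ball $D$. The word is constant on connected subsets of $Z$, so by induction $g^j|_D$ is a single affine map with linear part $L^n$ for some $n\ge j$. As $\|L^n\|\to\infty$, this contradicts $g^j(D)\subset Z$.
\end{proof}

\section{Second-order modulators without overload}
\label{sec:SINGLE}

When $m=2$, equation (\ref{eq:eY}) gives
\begin{equation}
u_2'=\lambda u_2+e\;,\qquad\lambda=1-c_2\;.
\label{eq:u2}
\end{equation}
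If $0<c_2<x<1-c_2$, then $\{|Y|\le\frac12,\ |u_1+Y|\le\frac12+c_2\}$ is an example of a trapping set on which there is no overload.

\begin{theorem}
Suppose $m=2$, $x$ is irrational, and the quantizer is not overloaded on a trapping set $K$. Then $\kappa(K)=1$.
\label{th:single}
\end{theorem}

\begin{proof}
We first exclude $|\lambda|=1$. In that case $c_2\in\{0,2\}$, and by (\ref{eq:saw}) $e$ is a function on $\T^2$. Its nonzero Fourier coefficients lie at $j(1,c_2)$, $j\ne0$, and have modulus $1/(2\pi|j|)$. The mean $g(\theta)$ of $u_2$ over $\Gamma_\theta$ is bounded and satisfies $g\circ T-\lambda g=e$. If $c_2=0$, then $|\hat g(j,0)|=1/(2\pi|j|\,|\re^{2\pi\ri jx}-1|)$, which by Dirichlet's theorem does not tend to zero. If $c_2=2$, then $|\hat g(j+2,2)|=|\hat g(j,2)|$ for all odd $j\ne-1$. These coefficients must then all vanish, which violates the equation at $(1,2)$. Hence $|\lambda|\ne1$.

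Take two orbits $u^{(n)}$, $\tilde u^{(n)}$ starting in the same set $K_\theta$, with errors $e_n$, $\tilde e_n$. The integers $D_n=u_2^{(n)}-\tilde u_2^{(n)}$ satisfy
\[
|D_{n+1}-\lambda D_n|=|e_n-\tilde e_n|<1\;.
\]
So $|D_n|$ is nonincreasing if $|\lambda|<1$ and nondecreasing if $|\lambda|>1$. Being bounded, it is eventually constant.

Suppose this constant is not zero. Then $\lambda\ne0$, and for large $n$ we have $D_{n+1}=\sgn(\lambda)D_n$. Thus $e_n-\tilde e_n=(\sgn(\lambda)-\lambda)D_n$ has period two and constant modulus $\delta_0>0$. At large times of a given parity, $e_n$ is therefore confined to an interval of length $1-\delta_0$. If the values of $u_1+Y$ at two such times differ by less than $\delta_0$, the outputs differ by less than one, and so agree. This contradicts Lem.~\ref{le:margin} with $n_i=n_0+2i$.

Hence $D_n=0$ for large $n$, and since $u_1'=u_2'-u_2$ the two orbits merge. By Lem.~\ref{le:mult}, every $f^n$ is injective on almost every $\Gamma_\theta$. So $\kappa(K)=1$.
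\end{proof}

\section{Describing bursts}
\label{sec:BURST}

In this section and the next we take $m=2$ and fix
\begin{equation}
c_2=\frac1\gamma\;,\qquad\frac37<\gamma<\frac12\;.
\label{eq:gamma}
\end{equation}
The input $x$ is assumed small, depending on $\gamma$. In the coordinates
\[
w=u_1+(\gamma+\tfrac12)x\;,\qquad s=u_2+\gamma(x+u_1-\tfrac12)\;,
\]
we have $q=1$ exactly when $s\ge0$, and
\begin{equation}
w'=w+x-q\;,\qquad s'=s+w+\tfrac x2-(1+\gamma)q\;.
\label{eq:ws}
\end{equation}
While the output is zero the state moves along a parabola, a fact familiar from stability theory \cite{PiLo93,Yi02}. Precisely,
\begin{equation}
E=w^2-2xs\qquad\text{satisfies}\qquad E'=E+q\,(1-2w+2\gamma x)\;.
\label{eq:E}
\end{equation}

By (\ref{eq:ws}), no output sequence is eventually constant. A run of consecutive ones will be called a {\em burst}. A burst that follows a zero begins in
\[
\Sigma=\{(w,s)\mid 0\le s<w-\tfrac x2\}\;.
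\]
On $\Sigma$ we have $(w-x)^2<E\le w^2$, so
\begin{equation}
w=\sqrt E+x\varphi\;,\qquad0\le\varphi<1\;.
\label{eq:phi}
\end{equation}
Define the increasing sequence
\[
\beta_b=\tfrac12(1-x)(b-1)+\gamma\left(1-\tfrac1b\right),\qquad b\ge1\;.
\]

\begin{lemma}
Suppose a burst of length $b$ begins at $(w,s)\in\Sigma$, and the next burst begins at $(\tilde w,\tilde s)$. Then
\begin{enumerate}[label=\alph*)]
\item $s\ge(b-1)\left(\frac12(1-x)b+\gamma-w\right)$ and $w>\beta_b$;
\item $0<\tilde w-|w-(1-x)b|<3\sqrt x$;
\item $\tilde w<\beta_{\max(b,2)+1}$, so the next burst has length at most $\max(b,2)$.
\end{enumerate}
\label{le:burst}
\end{lemma}

\begin{proof}
After $i\le b$ steps the state is
\[
w_i=w-(1-x)i\;,\qquad s_i=s+iw-\tfrac12(1-x)i^2-(\gamma+\tfrac12)i\;.
\]
\begin{enumerate}[label=\alph*)]
\item The first inequality follows from $s_{b-1}\ge0$. Together with $s<w$ it gives the second.
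\item Since $s_b=s_{b-1}+w_b-\frac x2-\gamma$, we have
\begin{equation}
w_b-\tfrac x2-\gamma\le s_b<0\;.
\label{eq:sb}
\end{equation}
The value of $E$ at the next burst is $\tilde E=w_b^2-2xs_b$, so $w_b^2<\tilde E\le(w_b-x)^2+2\gamma x$. Now apply (\ref{eq:phi}).
\item If $b=1$ or $w_b>0$, then $|w_b|<1$, by (\ref{eq:sb}) and $w>0$. Hence $\tilde w<1+3\sqrt x<\beta_3$. Otherwise $b\ge2$ and $|w_b|<(1-x)b-\beta_b$. In this case
\[
\beta_{b+1}-|w_b|>-\tfrac12+\gamma\left(2-\tfrac1b-\tfrac1{b+1}\right)\ge\tfrac76\gamma-\tfrac12>3\sqrt x\;,
\]
by (\ref{eq:gamma}). The bound on the next length follows from part (a).\qedhere
\end{enumerate}
\end{proof}

Let $\Sigma_0=\{(w,s)\in\Sigma\mid w<\beta_3\}$. If one burst begins in $\Sigma_0$, then so do all later bursts, and each has length at most two.

\begin{lemma}
The forward orbit of $\Sigma_0$ is bounded. If $x$ is irrational, every orbit has a burst that begins in $\Sigma_0$.
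\label{le:absorb}
\end{lemma}

\begin{proof}
Along an orbit, Lem.~\ref{le:burst} bounds the lengths of the bursts and the states at which they begin. Between bursts $w$ increases by $x$ at each step, so the waiting times are bounded too. Thus every orbit is bounded, uniformly so on $\Sigma_0$.

If no burst begins in $\Sigma_0$, then by Lem.~\ref{le:burst}c the lengths are eventually equal to some $b\ge3$, with $w<\beta_{b+1}$. By Lem.~\ref{le:burst}a, each of these bursts begins with $s\ge\frac{b-1}{b+1}\gamma\ge\frac\gamma2$. Consider two of them that are followed by $n$ and $n'>n$ zeros. For $b+n$ steps the same branches of $f$ are applied to both, after which one state has $s\ge\frac\gamma2$ and the other has $s<0$. Since $n$ is bounded, the distance between their starting points is bounded below. This contradicts Lem.~\ref{le:margin}.
\end{proof}

For bursts of length one, $\tilde w$ is close to $|1-w|$. So $w$ can alternate between two values, such as $\frac13$ and $\frac23$, and the amplitude of this alternation changes only slowly. We measure the change with
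\begin{equation}
H=\frac{E-\frac19}{2x}\;.
\end{equation}
The next lemma shows that the amplitude grows.

\begin{lemma}
For every irrational $\omega$ there is an integer $n_*$ with the following property. For each $R>0$ there is a $\delta>0$ such that, if
\begin{equation}
0<x<\delta\;,\qquad\dist(\tfrac1x-\omega,\Z)<\delta\;,
\label{eq:good}
\end{equation}
and a burst begins in $\Sigma$ with $|H|\le R$, then $H$ is smaller $2n_*$ bursts later.
\label{le:drift}
\end{lemma}

Appendix~\ref{sec:PROOFa} contains the proof. It shows that, as $x\to0$, the mean change of $H$ over a pair of bursts is $\frac14(2\gamma-1)$.

\section{Doubled tiles}
\label{sec:DOUBLE}

An alternation that cannot die out allows the modulator to remember whether it has emitted an even or an odd number of ones. This parity cannot be read from the torus.

\begin{theorem}
Suppose $m=2$ and $2<c_2<\frac73$. There is an open set $X\subset(0,1)$, with $\frac1r{\rm Leb}(X\cap(0,r))\to1$ as $r\to0$, such that for every irrational $x\in X$:
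\begin{enumerate}[label=\alph*)]
\item there is a trapping set $K_0$ that every orbit enters;
\item $K_0$ contains a trapping set that is a neighborhood of $u=0$ and has even multiplicity; thus $\kappa(K_0)\ge2$, and moreover $\Gamma(K_0)$ is not a union of invariant tiles;
\item for orbits that start near $u=0$, we have $q_n=1$ only if $\dist(nx,2\Z)<\frac25$.
\end{enumerate}
\label{th:double}
\end{theorem}

Part (c) makes the second tile visible in the output. As $u_1$ is bounded, the ones have density $x$, and therefore
\begin{equation}
\liminf_{n\to\infty}\frac1n\sum_{j<n}q_j\cos(\pi jx)\ge x\cos\frac{2\pi}5>\frac{3x}{10}\;.
\end{equation}
No such average, at any frequency, can exceed $x$ in the limit. On a single invariant tile the average above tends to zero for almost every orbit, because $\re^{\pm\pi\ri x}$ are not eigenvalues of $T$.

\begin{proof}[Proof of Thm.~\ref{th:double}]
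It suffices to prove the conclusions under (\ref{eq:good}), for each irrational $\omega$ and some $\delta=\delta(\omega)$. Indeed, let $X$ be the union of the resulting open sets. For any compact set $\Omega\subset(0,1)$ of irrationals, a finite subcover shows that $X$ contains all small $x$ with $\frac1x\in\Omega+\Z$. These $x$ have density ${\rm Leb}(\Omega)$ at zero, and ${\rm Leb}(\Omega)$ can be arbitrarily close to one.

The bounded open set $V=\{s<0,\ E<x\}$ contains $u=0$. On it $|w|<\sqrt x$, and by (\ref{eq:phi}) the first burst begins with $w<2\sqrt x$. Let $K$ and $K_0$ be the forward orbits of $V$ and $V\cup\Sigma_0$. By Lem.~\ref{le:absorb} both are trapping sets and part (a) holds.

Consider an orbit that starts in $V$. Suppose that its $j^{\rm th}$ burst ($j\ge0$) begins with $w=w_j$, after a total of $J_j$ ones, and put
\[
\sigma_j=\dist(w_j+J_j,2\Z)\;.
\]
For integers $b$ and $J$ we have $|w-b|+J+b\equiv\pm(w+J)$ modulo two. All bursts have length at most two, so Lem.~\ref{le:burst}b gives
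\begin{equation}
\sigma_0<2\sqrt x\;,\qquad|\sigma_{j+1}-\sigma_j|\le5\sqrt x\;.
\label{eq:slow}
\end{equation}
Fix $0<\eps<\frac1{30}$ with $1+\frac23\gamma<\frac43-\eps$. We claim that $\sigma_j<\frac13+\eps$ for all $j$.

If not, let $j_2$ be the first index with $\sigma_{j_2}\ge\frac13+\eps$, and let $j_1$ be the last earlier index with $\sigma_{j_1}\le\frac13-\eps$. Consider $j_1<j<j_2$. Since $0<w_j<\beta_3<\frac43-\eps$, we have $w_j=\sigma_j$ if $J_j$ is even and $w_j=1-\sigma_j$ if $J_j$ is odd. In both cases $w_j<\frac7{10}<\beta_2$. So these bursts have length one, and the parity of $J_j$ alternates. For a burst of length one, (\ref{eq:E}) and (\ref{eq:phi}) give
\begin{equation}
\tilde E=(1-\sqrt E)^2+2x(\gamma-\varphi)\;.
\label{eq:one}
\end{equation}

List the values of $H$ at those bursts $j_1<j<j_2$ for which $J_j$ is even. By (\ref{eq:one}), $\sqrt{\tilde E}=1-\sqrt E+O(x)$, so consecutive terms differ by at most a constant $R_0$ that is independent of $x$. By (\ref{eq:slow}), the first term is negative and the last exceeds $\eps/(6x)$. Apply Lem.~\ref{le:drift} with $R=n_*R_0$, and examine every $n_*^{\rm th}$ term. A negative value is followed by one less than $R$, and a value in $[0,R]$ is followed by a smaller one. Hence no term of the list exceeds $2R$. For small $x$ this is a contradiction, and the claim is proved.

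Let $J(n)$ be the number of ones before time $n$. By (\ref{eq:ws}), $w^{(n)}+J(n)=w^{(0)}+nx$. If $q_n=1$, the claim shows that this number is within $\frac13+\eps+x$ of $2\Z$. Since $|w^{(0)}|<\sqrt x$, part (c) follows.

For $u\in K$, take the first point of $u,f(u),\ldots$ with output one, and let $\nu(u)$ be the integer nearest to its value of $w$. We have just shown that $\nu(u^{(n)})\equiv J(n)$ modulo two along every orbit from $V$. Thus $t=w+\nu$, taken modulo two, satisfies $t\circ f=t+x$. Part (b) is now Lem.~\ref{le:root} with $(p,d,k)=(0,1,2)$.
\end{proof}

\section{Subharmonic cycles}
\label{sec:CYCLE}

For $m\ge3$ we work near a rational input. Let $p$ and $d\ne0$ be coprime, with signs chosen so that $h=dx-p>0$. Take $c_i=a_ih^{i-1}$ and put
\begin{equation}
t\equiv d\,(x+u_1+\tfrac12)\pmod 1\;,\qquad y_i=dh^{i-1}u_i\quad(i=2,\ldots,m)\;.
\label{eq:scale}
\end{equation}
At each step $t$ advances by $h$. If there is no overload and $h$ is very small, then averaging over $|d|$ steps leads to a differential equation for $y=(y_2,\ldots,y_m)$:
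\begin{equation}
\dot y_i=y_{i-1}\;,\qquad\text{where}\quad y_1=B(t+\eta)-\eta\;,\quad\eta=a_2y_2+\cdots+a_my_m\;.
\label{eq:avg}
\end{equation}
This is a linear system, with characteristic polynomial
\[
Q(\lambda)=\lambda^{m-1}+a_2\lambda^{m-2}+\cdots+a_m\;,
\]
driven by a sawtooth function of the phase $\psi=t+\eta$. It has period one in $t$ and is discontinuous on the hyperplanes $\psi\in\Z$.

We call a solution {\em regular} if $\dot\psi>0$ everywhere, including both one-sided limits at each crossing of a hyperplane. Near a regular solution, solutions are unique, and the map $F$ that takes $y$ from one crossing to the next is smooth.

\begin{definition}[Stable $k$-Cycle]
A {\em $k$-cycle} is a regular solution $y^*$ of (\ref{eq:avg}) whose least positive integer period is $k$. It is {\em stable} if the eigenvalues of $DF^k$ at its crossings lie inside the unit circle.
\end{definition}

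By uniqueness, the points $y^*(t),y^*(t+1),\ldots,y^*(t+k-1)$ are distinct for every $t$. A state near a $k$-cycle therefore determines $t$ modulo $k$, as Lem.~\ref{le:root} requires. The next two lemmas provide stable cycles and show that the modulator follows them. For the second we need
\[
S(p/d)=\sup\left\{\Big|\sum_{i=0}^{n-1}B\big(\theta+\tfrac{ip}d\big)\Big|\ :\ \theta\in\R,\ 1\le n\le|d|\right\}.
\]

\begin{lemma}
Suppose $m\ge3$ and $k\ge5$ is not divisible by three. There are $a_2,\ldots,a_m$ such that all roots of $Q$ have negative real part and (\ref{eq:avg}) has a stable $k$-cycle.
\label{le:cycle}
\end{lemma}

\begin{lemma}
Let $y^*$ be a stable $k$-cycle of (\ref{eq:avg}) and let $\rho_1>0$. There are $\rho_0,\eps>0$ with the following property. Suppose
\begin{equation}
|d|h\,(1+S(p/d))<\eps\;,\qquad|c_ih^{1-i}-a_i|<\eps\quad(i=2,\ldots,m)\;.
\label{eq:small}
\end{equation}
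Let $u^{(n)}$ be an orbit along which there is no overload. Define $y^{(n)}$ by (\ref{eq:scale}), and let $t\in\R$ satisfy (\ref{eq:scale}) for $u^{(0)}$. If $|y^{(0)}-y^*(t)|<\rho_0$, then $|y^{(n)}-y^*(t+nh)|<\rho_1$ for all $n\ge0$.
\label{le:avg}
\end{lemma}

These are proved in Appendices~\ref{sec:PROOFb} and \ref{sec:PROOFc}. The first condition in (\ref{eq:small}) clearly holds when $x$ is very close to a fixed rational. In fact it can be met at a typical input.

\begin{lemma}
For almost every $x\in(0,1)$ and every $\eps>0$, there are coprime $p$ and $d\ne0$ with $h=dx-p>0$ and $|d|h\,(1+S(p/d))<\eps$.
\label{le:dioph}
\end{lemma}

\begin{proof}
Let $\alpha_i$ be the partial quotients of $x$ and $p_i/d_i$ its convergents. The Denjoy--Koksma inequality \cite{He79} states that if $|\omega-p_i/d_i|\le d_i^{-2}$, then the sum of $B(\theta+j\omega)$ over $d_i$ consecutive values of $j$ has modulus at most the variation of $B$ on the circle, which is two. Take $\omega=p_n/d_n$. Any run of at most $d_n$ terms splits into at most $\alpha_1+\cdots+\alpha_n$ runs whose lengths are among $d_0,\ldots,d_n$. Since $d_n|d_nx-p_n|<1/\alpha_{n+1}$,
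\begin{equation}
d_n|d_nx-p_n|\,\big(1+S(p_n/d_n)\big)<\frac{3(\alpha_1+\cdots+\alpha_n)}{\alpha_{n+1}}\;.
\label{eq:cf}
\end{equation}

For almost every $x$, a theorem of Diamond and Vaaler \cite{DiVa86} gives $\sum_{i\le l}\alpha_i-\max_{i\le l}\alpha_i\le2l\log l$ for all large $l$. The Borel--Bernstein theorem \cite{Kh64} gives $\alpha_l>l\log l\log\log l$ for infinitely many $l$. For such an $l$, let $\alpha_{n+1}$ be the largest of $\alpha_1,\ldots,\alpha_l$. Then the right side of (\ref{eq:cf}) is at most $6/\log\log l$. Take $l$ large and $(p,d)=\pm(p_n,d_n)$.
\end{proof}

\section{Unbounded multiplicity}
\label{sec:MAIN}

We can now construct modulators that have arbitrarily many tiles and no overload.

\begin{theorem}
Suppose $m\ge3$, $k\ge5$ is not divisible by three, and $0<\mu<\frac12$. For almost every $x_*\in(0,1)$ there are coefficients $c_2,\ldots,c_m$, a compact neighborhood $K_0$ of $u=0$, and an open interval $I\ni x_*$, such that:
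\begin{enumerate}[label=\alph*)]
\item for every $x\in I\cup[\mu,1-\mu]$, we have $f(K_0)\subset K_0$ and the quantizer is not overloaded on $K_0$;
\item for every irrational $x\in I$, the set $K_0$ contains a trapping set with nonempty interior whose multiplicity is divisible by $k$; thus $\kappa(K_0)\ge k$, and moreover $\Gamma(K_0)$ is not a union of invariant tiles.
\end{enumerate}
\label{th:main}
\end{theorem}

The set $K_0$ does not depend on $x$. So by part (a), a modulator started in $K_0$ stays there, without overload, for every input sequence with values in $[\mu,1-\mu]$. On $K_0$ the rule is simply rounding, and so the theorem also holds for a uniform quantizer with any larger number of levels. By Thm.~\ref{th:single}, the hypothesis $m\ge3$ cannot be weakened.

\begin{proof}[Proof of Thm.~\ref{th:main}]
Take $a_i$ and $y^*$ from Lem.~\ref{le:cycle}. Choose $\rho_1>0$ so that
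\begin{equation}
|y^*(t+j)-y^*(t)|>2\rho_1\qquad(t\in\R,\ j=1,\ldots,k-1)\;,
\label{eq:sep}
\end{equation}
and take $\rho_0$ and $\eps$ from Lem.~\ref{le:avg}. By Lem.~\ref{le:dioph} there are $p,d$ such that $h_*=dx_*-p>0$ is as small as we wish and satisfies the first inequality of (\ref{eq:small}). Put $c_i=a_ih_*^{i-1}$. Then (\ref{eq:small}) holds for all $x$ in an open interval $I$ about $x_*$.

Let $v=(v_2,\ldots,v_m)$ with $v_i=h_*^{i-1}u_i$, so that $Y=\sum a_iv_i$. By (\ref{eq:mod}) and (\ref{eq:eY}),
\[
v_2'=v_2+h_*(e-Y)\;,\qquad v_i'=v_i+h_*v_{i-1}'\quad(i\ge3)\;.
\]
When $|e|\le\frac12$ this has the form $v'=v+h_*Av+O(h_*^2|v|)+O(h_*)$, where the matrix $A$ has characteristic polynomial $Q$. Choose an inner product and $\nu>0$ with $\langle Av,v\rangle\le-2\nu\|v\|^2$. For small $h_*$ we obtain
\[
\|v'\|\le(1-\nu h_*)\|v\|+C_1h_*\;.
\]
Fix $R$ larger than both $C_1/\nu$ and $\max_t\|y^*(t)\|$. If $\|v\|\le R$ and $|e|\le\frac12$, then $\|v'\|\le R$ and $|Y'-Y|\le C_2h_*$. The positive constants $C_1$, $C_2$ and $R$ do not depend on $p$, $d$ or $h_*$. Define
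\[
K_0=\{u\mid\|v\|\le R,\ |u_1+Y|\le\tfrac12+C_2h_*\}\;.
\]
If $C_2h_*<x<1-C_2h_*$, there is no overload on $K_0$. Since $u_1'+Y'=e+Y'-Y$, we then have $f(K_0)\subset K_0$. This gives part (a) once $h_*$ and $I$ are small enough.

Now let $x\in I$ be irrational and $h=dx-p$. Let $K$ be the set of $u\in K_0$ for which some $t\in\R/k\Z$ satisfies (\ref{eq:scale}) and
\[
|y(f^n(u))-y^*(t+nh)|<\rho_1\qquad\text{for all }n\ge0\;.
\]
By (\ref{eq:sep}) this $t=t(u)$ is unique. The set $K$ and the function $t$ are Borel, $f(K)\subset K$, and $t\circ f=t+h$.

To find an interior point of $K$, take any $t$ and put $y=y^*(t)$. This fixes $u_2,\ldots,u_m$, with $\|v\|<R$ if $I$ is small. Choose $u_1$ satisfying (\ref{eq:scale}) and $|u_1+Y|\le\frac12$. The resulting point is interior to $K_0$, and by Lem.~\ref{le:avg} a neighborhood of it lies in $K$. Part (b) follows from Lem.~\ref{le:root}.
\end{proof}

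\section{Discussion}
\label{sec:CONC}

A stable modulator with an irrational input is, on its attractor, a finite extension of a skew translation. We have shown that a linear rule does not make this extension trivial in any order $m\ge2$. Absence of overload, in the sense of Def.~\ref{def:over}, makes it trivial in order two and in no higher order.

In both constructions the state locks to a subharmonic of a frequency of the skew translation. For this reason the tiles are not separate modes of operation that could be analyzed one at a time. The extension of the error analysis to several tiles, which is also requested in \cite[\S10]{GuTh05}, is thus needed even for linear rules.

Our results do not classify the individual rules that give a single tile. In particular, they do not decide the overloaded second-order case with $0<c_2\le2$, which includes the classical double-loop rule $c_2=1$. The drift in Lem.~\ref{le:drift} changes sign at $c_2=2$. This suggests that for small inputs there is a single tile when $0<c_2<2$, but we have no proof.

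We have also obtained only a divisor of the multiplicity. Finding its exact value would require showing that all congruent orbits with the same phase $t$ eventually merge. Finally, the coefficients in Thm.~\ref{th:main} are small and depend on the input. We do not know whether, for a fixed rule, the multiplicity can be unbounded as the input varies.

\appendix

\section{Proof of Lem.~\ref{le:drift}}
\label{sec:PROOFa}

\begin{proof}
Let $N=1/x$. Use subscripts $0,1,2$ for the starting points of three consecutive bursts, and suppose $H_0$ lies in a fixed bounded set. Then $w_0$ is close to $\frac13$ and $w_1$ is close to $\frac23$. Both are less than $\beta_2$, so the first two bursts have length one. By (\ref{eq:one}),
\begin{align}
\sqrt{E_0}&=\tfrac13+3xH_0+O(x^2)\;,\nonumber\\
\sqrt{E_1}&=1-\sqrt{E_0}+\tfrac32x(\gamma-\varphi_0)+O(x^2)\;,\label{eq:roots}\\
\sqrt{E_2}&=1-\sqrt{E_1}+3x(\gamma-\varphi_1)+O(x^2)\;.\nonumber
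\end{align}
Consequently
\begin{equation}
H_2-H_0=\tfrac12\gamma+\tfrac12\varphi_0-\varphi_1+O(x)\;.
\label{eq:dH}
\end{equation}
In particular $|H_2-H_0|<2$, so the calculation may be repeated for any fixed number of pairs of bursts.

All congruences below are modulo one. Introduce the phases
\[
\xi=2Nw-2N-\tfrac32\gamma\;,\qquad\zeta=Nw-\tfrac13N-3H\;.
\]
By (\ref{eq:ws}), $Nw_1\equiv Nw_0-N$ and $Nw_2\equiv Nw_0-2N$. By (\ref{eq:E}), with no error term,
\[
H_2-H_0=N+2\gamma-N(w_0+w_1)\equiv\tfrac12\gamma-\xi_0\;.
\]
So over a pair of bursts the phases evolve exactly by the map
\[
\Phi_N(\xi,\zeta)=\left(\xi-4N,\ \zeta+3\xi-2N-\tfrac32\gamma\right)
\]
of $\T^2$. This map depends only on $N$ modulo one.

Since $\varphi=N(w-\sqrt E)$, the first two lines of (\ref{eq:roots}) give
\begin{equation}
\varphi_0\equiv\zeta_0+O(x)\;,\qquad\varphi_1\equiv\xi_0+\tfrac12\varphi_0+O(x)\;.
\label{eq:phases}
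\end{equation}
We therefore compare (\ref{eq:dH}) with
\[
g(\xi,\zeta)=\tfrac12\gamma+\tfrac12\{\zeta\}-\left\{\xi+\tfrac12\{\zeta\}\right\},\qquad\int_{\T^2}g=\tfrac14(2\gamma-1)<0\;.
\]
This function is less than one. It is continuous off the closed null set $Z$ on which $\zeta$ or $\xi+\frac12\{\zeta\}$ is an integer. Choose a continuous function $\bar g\ge g$ that equals one on a neighborhood of $Z$ and has negative integral. Then, for small $x$,
\begin{equation}
H_2-H_0\le\bar g(\xi_0,\zeta_0)+O(x)\;.
\label{eq:major}
\end{equation}
On the neighborhood this follows from (\ref{eq:dH}) and $0\le\varphi_i<1$. Outside it, it follows from (\ref{eq:dH}) and (\ref{eq:phases}).

As $\omega$ is irrational, $\Phi_\omega$ is uniquely ergodic, and the Birkhoff averages of $\bar g$ converge uniformly. Choose $n_*$ with $\sum_{i<n_*}\bar g\circ\Phi_\omega^i\le-2$ on $\T^2$. This choice does not involve $R$. By continuity, the same sum for $\Phi_N$ is at most $-1$ when $N$ is close to $\omega$ modulo one. Summing (\ref{eq:major}), the change in $H$ over $2n_*$ bursts is at most $-1+O(x)$, which is negative for small $x$.
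\end{proof}

\section{Proof of Lem.~\ref{le:cycle}}
\label{sec:PROOFb}

For $m=3$ the cycles are found near the tip of a resonance tongue. We parametrize the periodic solutions by their amplitude and phase, a standard device \cite{McPe96,BrGo03}. The main difficulty is to show that the tongue does not have zero width. We do so by proving that the complex periodic solutions are finite in number, in the spirit of Moser's argument for polynomial maps \cite{Mo60}.

\begin{proof}
In parts (a)--(d) we take $m=3$, $a_2=\delta/c$ and $a_3=1/c$, so that
\[
c\dot\psi=c+\delta y_1+y_2\;.
\]

\medskip\noindent{\em a) The crossing times.}
Let a regular solution cross $\psi=j$ at time $j+\tau_j$. Since $y_1=t-\lfloor\psi\rfloor-\frac12$, between crossings $j-1$ and $j$ the function $y_1$ increases at unit rate from $\tau_{j-1}-\frac12$ to $\tau_j+\frac12$. On this interval $A_j=y_2-\frac12y_1^2$ is constant. The function $y_2$ is continuous and $\psi$ increases by one between crossings, so
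\begin{equation}
A_{j+1}-A_j=\tau_j\;,\qquad
\int_{\tau_{j-1}-\frac12}^{\tau_j+\frac12}\left(c+\delta z+A_j+\tfrac12z^2\right)dz=c\;.
\label{eq:rec}
\end{equation}
With $\ell_j=\tau_j-\tau_{j-1}$ and $\sigma_j=\frac12(\tau_j+\tau_{j-1})$, the second equation reads
\begin{equation}
A_j=-\frac{c\,\ell_j}{1+\ell_j}-\delta\sigma_j-\frac{\sigma_j^2}2-\frac{(1+\ell_j)^2}{24}\;.
\label{eq:A}
\end{equation}
The first then becomes a second-order recurrence, $G_j:=A_{j+1}-A_j-\tau_j=0$. For $k$-periodic sequences we write it as $G(\tau,c,\delta)=0$, with $\tau,G\in\R^k$.

Conversely, suppose $c>\frac16$ and $G=0$, with $\tau$ and $\delta$ small. Define $y_1$ and $y_2$ as above, and choose the primitive $y_3$ of $y_2$ so that $\psi(\tau_0)=0$. Then $c\dot\psi$ is close to $c-\frac1{24}+\frac12y_1^2>0$ and $\psi(j+\tau_j)=j$. So we obtain a regular solution of period $k$.

Let $P_j^-$ and $P_j^+=P_j^--\delta$ be the values of $c\dot\psi$ just before and just after crossing $j$. Differentiation of the integral in (\ref{eq:rec}) gives
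\begin{equation}
\frac{\partial A_j}{\partial\tau_{j-1}}=\frac{P_{j-1}^+}{1+\ell_j}>0\;,\qquad
\frac{\partial A_j}{\partial\tau_j}=-\frac{P_j^-}{1+\ell_j}<0\;.
\label{eq:dA}
\end{equation}
On $\psi=j$ we have $\tau_j=-\eta$, so $(\tau_j,A_j)$ are coordinates there. By (\ref{eq:dA}), $(\tau_{j-1},\tau_j)$ are local coordinates as well. Hence $DF^k$ is similar to the $2\times2$ monodromy matrix $M$ of the linearized recurrence, and
\begin{equation}
\det M=\prod_{j=1}^k\left(1-\frac\delta{P_j^-}\right),\qquad
\det\frac{\partial G}{\partial\tau}=\pm\det(I-M)\prod_{j=1}^k\frac{\partial A_j}{\partial\tau_j}\;,
\label{eq:dets}
\end{equation}
where the sign depends only on $k$. The first formula follows from (\ref{eq:dA}). For the second, regard the $k$ linearized equations and the two periodicity conditions as a square system in the variations of $\tau_{-1},\ldots,\tau_k$. Eliminating two unknowns with the periodicity conditions gives the left side. Eliminating $k$ unknowns with the recurrence gives the right side.

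The recurrence is unchanged by the reversal
\begin{equation}
\tau_j\mapsto-\tau_{-j}\;,\qquad\delta\mapsto-\delta\;,
\label{eq:rev}
\end{equation}
which sends $A_j$ to $A_{1-j}$. The reversed solution has a monodromy matrix similar to $M^{-1}$.

\medskip\noindent{\em b) For fixed $c$ and $\delta$ there are finitely many $k$-periodic solutions.}
The $k$-periodic complex solutions $(\tau,A)$ of (\ref{eq:rec}) form an algebraic subset of $\mathbb C^{2k}$. A bounded complex algebraic set is finite, so it is enough to prove boundedness. Summing each equation of (\ref{eq:rec}) over a period, and using $\sum A_j\ell_j=-\sum\tau_j^2$, gives
\begin{equation}
\sum\tau_j=0\;,\qquad\sum A_j=\tfrac12\sum\tau_j^2-\tfrac k{24}\;.
\label{eq:sums}
\end{equation}

Suppose $R=\max_j\max(|\tau_j|,|A_j|^{1/2})$ tends to infinity along a sequence of solutions. On a subsequence, $\tau_j/R\to t_j$ and $A_j/R^2\to a$, where $a$ does not depend on $j$ because $A_{j+1}-A_j=O(R)$. These limits are not all zero. Dividing the second equation of (\ref{eq:rec}) by $R^3$ shows that $t_j^3+6at_j$ does not depend on $j$. So each $t_j$ is one of the roots $r_1,r_2,r_3$ of a cubic $z^3+6az+{\rm const}$, and
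\[
\sum r_i=0\;,\qquad\sum r_i^2=-12a\;.
\]
Assign each index $j$ to a root equal to $t_j$, and let $n_i$ indices be assigned to $r_i$. By (\ref{eq:sums}), $\sum n_ir_i=0$ and $\sum n_ir_i^2=2ka$. Therefore
\begin{equation}
\sum_{i=1}^3\left(n_i+\tfrac k6\right)r_i^2=0\;.
\label{eq:posdef}
\end{equation}
Since three does not divide $k$, the $n_i$ are not all equal. The real linear equations $\sum r_i=\sum n_ir_i=0$ are then independent, so $(r_1,r_2,r_3)$ is a complex multiple of a real vector. By (\ref{eq:posdef}) it is zero. Thus $a$ and all the $t_j$ vanish, a contradiction.

\medskip\noindent{\em c) A closed curve of periodic solutions.}
Let $\vartheta=\pi/k$ and $C=\cot^2\vartheta>1$. Expand periodic sequences as $\tau_j=\sum_n\hat\tau_n\re^{2\ri nj\vartheta}$, with $n$ taken modulo $k$. The linearization of $G$ at $\tau=0$ multiplies $\hat\tau_n$ by
\[
\Lambda_n=\left(4c+\tfrac13\right)\sin^2n\vartheta-1-\ri\delta\sin2n\vartheta\;.
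\]
At $(c,\delta)=(c_0,0)$, where $c_0=\frac C4+\frac16$, this vanishes exactly for $n=\pm1$. Also, $(c,\delta)\mapsto\Lambda_1$ is an affine bijection from $\R^2$ to $\mathbb C$.

Prescribe $\hat\ell_1=z=r\re^{\ri\phi}$. This fixes $\hat\tau_{\pm1}$, and we write the sum of the other modes of $\tau$ as $r\chi$. Then $G/r$ is analytic at $r=0$. There it vanishes for $(\chi,c,\delta)=(0,c_0,0)$, and its derivative with respect to $(\chi,c,\delta)$ is invertible. The implicit function theorem gives solutions $\tau$, $c$, $\delta$ that are analytic in $(r,\phi)$ for small $r$ and periodic in $\phi$. For $r>0$ they form a surface along which $DG$ has full rank.

We next expand $c(r,\phi)$. On a periodic solution $\hat\ell_0=\hat\sigma_0=0$ and $A_{j+1}-2A_j+A_{j-1}=\ell_j$. For $n\ne0$ we have $\hat\sigma_n=-\frac\ri2\cot(n\vartheta)\hat\ell_n$, and (\ref{eq:A}) gives
\[
\left(c-\tfrac16-\tfrac14\cot^2n\vartheta-\tfrac{\ri}2\delta\cot n\vartheta\right)\hat\ell_n
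=\left[\left(c-\tfrac1{24}\right)\ell^2-\tfrac12\sigma^2-c\,\ell^3\right]^{\wedge}_n+O(r^4)\;.
\]
Since $k\ge5$, the modes $0,\pm1,\pm2$ are distinct and $\pm3\not\equiv1$. Hence $\hat\ell_n=O(r^3)$ unless $n=\pm1,\pm2$. Using $\cot\vartheta\cot2\vartheta=\frac12(C-1)$, the equation for $n=2$ is
\[
\frac{(3C-1)(C+1)}{16C}\,\hat\ell_2=\frac{3C+1}8\,z^2+O(r^3)\;.
\]
The equation for $n=1$ is then
\[
\left(c-c_0-\tfrac\ri2\delta\cot\vartheta\right)z
=\frac{3(C+1)}8\,\hat\ell_2\bar z-3c_0r^2z+O(r^4)
=\frac{r^2z}{2(3C-1)}+O(r^4)\;.
\]
Thus
\[
c(r,\phi)=c_0+\frac{r^2}{2(3C-1)}+O(r^3)\;,
\]
and $\partial c/\partial r>0$ for small $r>0$.

Fix $c$ slightly larger than $c_0$. The corresponding level set of the surface is a smooth closed curve $(\tau(\phi),\delta(\phi))$. Its sequences $\tau(\phi)$, $0\le\phi<2\pi$, are distinct, and they have least period $k$ because $\hat\ell_1\ne0$. As $\partial c/\partial r\ne0$, the kernel of the $k\times(k+1)$ matrix $\partial G/\partial(\tau,\delta)$ is the line spanned by the nonzero vector $(\tau'(\phi),\delta'(\phi))$.

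\medskip\noindent{\em d) Stability.}
The same kernel is spanned by the vector of signed maximal minors. Hence $\det(\partial G/\partial\tau)$ equals $\delta'(\phi)$ times a continuous function that is nowhere zero. By (\ref{eq:dA}) and (\ref{eq:dets}), the same is true of $\det(I-M)$.

By part (b), the periodic function $\delta(\phi)$ is not constant, so $\delta'$ takes both signs. There is therefore an open interval of $\phi$ on which $\det(I-M)>0$ and $\delta'\ne0$. Choose a point of this interval with $\delta\ne0$. We may assume $\delta>0$, by (\ref{eq:rev}) and the identity $\det(I-M^{-1})=\det(I-M)/\det M$. Then $0<\det M<1$ by (\ref{eq:dets}).

At $(\tau,c,\delta)=(0,c_0,0)$ we have $M=I$. Since $c$ is close to $c_0$, it follows that $\det(I+M)>0$. These inequalities for $\det M$ and $\det(I\pm M)$ place both eigenvalues of $M$ inside the unit circle. Finally $a_2,a_3>0$, so the roots of $Q$ have negative real part. This proves the lemma for $m=3$.

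\medskip\noindent{\em e) Higher orders.}
Suppose the lemma holds in order $m$, so that in particular $a_m>0$. Append a small coefficient $a_{m+1}=\eps>0$. The new polynomial $\lambda Q(\lambda)+\eps$ has roots near those of $Q$, and one further root $-\eps/a_m+O(\eps^2)$.

Put $\zeta=\eps y_{m+1}$ and $\tilde y=(y_2,\ldots,y_{m-1},y_m+\zeta/a_m)$. Then $\eta=\sum_{i\le m}a_i\tilde y_i$. The vector $\tilde y$ obeys the system of order $m$ with the extra term $\dot\zeta/a_m$ in its last equation, and
\[
\dot\zeta=\eps\,(\tilde y_m-\zeta/a_m)\;.
\]
Near the known cycle, and for bounded $\zeta$, the map over $k$ crossings is smooth in $(\tilde y,\zeta,\eps)$ and has the form
\[
(\tilde y,\zeta)\mapsto\left(F^k(\tilde y)+O(\eps),\ \zeta+\eps\Psi(\tilde y,\zeta,\eps)\right).
\]
On the known cycle with $\eps=0$ we have $\Psi=\int_0^ky_m^*\,dt-k\zeta/a_m$, which has a simple zero in $\zeta$. Since $DF^k-I$ is invertible, the implicit function theorem gives a nearby fixed point for small $\eps$. Its eigenvalues are close to those of $DF^k$, apart from one equal to $1-k\eps/a_m+O(\eps^2)$. Regularity and the least period persist, so this is a stable $k$-cycle in order $m+1$.
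\end{proof}

\section{Proof of Lem.~\ref{le:avg}}
\label{sec:PROOFc}

\begin{proof}
Regard (\ref{eq:avg}) as a differential inclusion, by allowing $B$ to take any value in $[-\frac12,\frac12]$ at the integers. The right side is then upper semicontinuous in $(t,y)$, with compact convex values. Near $y^*$ every admissible velocity has $\dot\psi>0$, so there the solutions of the inclusion are ordinary regular solutions.

By stability there are $0<\rho_0<\rho_1$ and $T_0>0$ with the following property. Any solution with $|y(t_0)-y^*(t_0)|\le\rho_0$ stays within $\frac12\rho_1$ of $y^*(t)$ for $t\ge t_0$, and within $\frac12\rho_0$ for $t\ge t_0+T_0$. It suffices to show that, for small $\eps$, the orbit in the lemma stays within $\rho_1$ of the cycle for $\lceil T_0/h\rceil$ steps and is then within $\rho_0$ again.

Write $\eta_n=dY(u^{(n)})=\sum_ic_ih^{1-i}y_i^{(n)}$. By (\ref{eq:mod}) and (\ref{eq:eY}),
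\begin{equation}
y_2^{(n+1)}=y_2^{(n)}+h(de_n-\eta_n)\;,\qquad y_i^{(n+1)}=y_i^{(n)}+hy_{i-1}^{(n+1)}\quad(i\ge3)\;.
\label{eq:disc}
\end{equation}
Consider a block of $|d|$ steps, numbered from zero, that starts at phase $t$ with $y^{(0)}$ in a fixed large ball. By (\ref{eq:saw}),
\[
e_i=B\left(\theta+\frac{ip}d+\frac{r_i}d\right),\qquad r_i=ih+\eta_i-\eta_0\;,
\]
where $\theta=x+u_1^{(0)}+\frac12+\eta_0/d$. Modulo one, $d\theta$ equals $\psi_0:=t+\eta_0$.

Suppose $|r_i|\le r<\frac12$ for all $i<n$, where $n\le|d|$. Then $e_i$ differs from $B(\theta+ip/d)$ by at most $r/|d|$, unless $\theta+ip/d$ is within $r/|d|$ of an integer. The $|d|$ points $\theta+ip/d$ are equally spaced on the circle. So there is at most one exceptional index in the block, and there is one only if $\dist(\psi_0,\Z)\le r$. Hence $|\sum_{i<n}e_i|\le S(p/d)+2$. By (\ref{eq:small}), (\ref{eq:disc}) and induction on $n$, we find $y^{(n)}-y^{(0)}=O(\eps)$ throughout the block, and we may take $r=O(\eps)$.

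Over the whole block we use the identity
\[
\sum_{i=0}^{|d|-1}B\left(\theta+\frac{ip}d\right)=B(|d|\theta)\;.
\]
If $\dist(\psi_0,\Z)>r$, then, because $B$ is odd off the integers,
\[
\sgn(d)\sum_{i<|d|}e_i=B(\psi_0)+O(\eps)\;.
\]
If instead $\dist(\psi_0,\Z)\le r$, the exceptional term has modulus at most $\frac12$. The other terms sum to $\sum_{l=1}^{|d|-1}B(l/|d|)+O(\eps)=O(\eps)$.

Now join the values of $(t,y)$ at the ends of consecutive blocks by line segments, stopping if $y$ leaves the large ball. Each segment has duration $|d|h<\eps$. By the preceding estimates and (\ref{eq:small}), its slope is within $O(\eps)$ of a velocity that is admissible for the inclusion at a point within $O(\eps)$ of the segment. These polygons are uniformly Lipschitz. As $\eps\to0$, any sequence of them, with initial phases reduced modulo $k$, has a subsequence that converges uniformly on bounded time intervals. By the convergence lemma for approximate solutions \cite[\S7]{Fi88}, a uniform limit of this kind solves the inclusion.

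If the required estimate failed along a sequence with $\eps\to0$, the limit would be a solution that starts within $\rho_0$ of the cycle and violates the choice of $\rho_0$ and $T_0$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdNo17}
R.~Adler, T.~Nowicki, G.~\'Swirszcz, C.~Tresser and S.~Winograd.
Error diffusion on acute simplices: invariant tiles.
{\em Israel J. Math.}, 221:445--469, 2017.

\bibitem{BrGo03}
H.W.~Broer, M.~Golubitsky and G.~Vegter.
The geometry of resonance tongues: a singularity theory approach.
{\em Nonlinearity}, 16:1511--1538, 2003.

\bibitem{DaDe03}
I.~Daubechies and R.~DeVore.
Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order.
{\em Ann. of Math.}, 158:679--710, 2003.

\bibitem{DiVa86}
H.G.~Diamond and J.D.~Vaaler.
Estimates for partial sums of continued fraction partial quotients.
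{\em Pacific J. Math.}, 122:73--82, 1986.

\bibitem{FaFe98}
R.~Farrell and O.~Feely.
Bounding the integrator outputs of second-order sigma-delta modulators.
{\em IEEE Trans. Circuits Syst. II}, 45:691--702, 1998.

\bibitem{Fi88}
A.F.~Filippov.
{\em Differential Equations with Discontinuous Righthand Sides}.
Kluwer, 1988.

\bibitem{Fu61}
H.~Furstenberg.
Strict ergodicity and transformation of the torus.
{\em Amer. J. Math.}, 83:573--601, 1961.

\bibitem{Gr89}
R.M.~Gray.
Spectral analysis of quantization noise in a single-loop sigma-delta modulator with dc input.
{\em IEEE Trans. Commun.}, 37:588--599, 1989.

\bibitem{Gu03}
C.S.~G\"unt\"urk.
One-bit sigma-delta quantization with exponential accuracy.
{\em Comm. Pure Appl. Math.}, 56:1608--1630, 2003.

\bibitem{GuTh04}
C.S.~G\"unt\"urk and N.T.~Thao.
Refined error analysis in second-order $\Sigma\Delta$ modulation with constant inputs.
{\em IEEE Trans. Inform. Theory}, 50:839--860, 2004.

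\bibitem{GuTh05}
C.S.~G\"unt\"urk and N.T.~Thao.
Ergodic dynamics in sigma-delta quantization: tiling invariant sets and spectral analysis of error.
{\em Adv. Appl. Math.}, 34:523--560, 2005.
Section numbers refer to arXiv:math/0308223.

\bibitem{GuTh}
C.S.~G\"unt\"urk and N.T.~Thao.
On the geometry and regularity of invariant sets of piecewise-affine automorphisms on the Euclidean space.
Manuscript, \texttt{cims.nyu.edu/\~{}gunturk/ETDS\_final.pdf}.

\bibitem{HeKu92}
N.~He, F.~Kuhlmann and A.~Buzo.
Multiloop sigma-delta quantization.
{\em IEEE Trans. Inform. Theory}, 38:1015--1028, 1992.

\bibitem{He79}
M.R.~Herman.
Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations.
{\em Publ. Math. IH\'ES}, 49:5--233, 1979.

\bibitem{JoKr26}
R.~Joy, F.~Krahmer and A.~Lupoli.
On trajectory-based stability analysis for 1-bit sigma-delta quantization and its application to the second-order case.
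arXiv:2605.17127, 2026.

\bibitem{Kh64}
A.Ya.~Khinchin.
{\em Continued Fractions}.
University of Chicago Press, 1964.

\bibitem{McPe96}
R.P.~McGehee and B.B.~Peckham.
Arnold flames and resonance surface folds.
{\em Int. J. Bifurcation Chaos}, 6:315--336, 1996.

\bibitem{Mo60}
J.~Moser.
On the integrability of area preserving Cremona mappings near an elliptic fixed point.
{\em Bol. Soc. Mat. Mexicana}, 5:176--180, 1960.

\bibitem{PiLo93}
S.C.~Pinault and P.V.~Lopresti.
On the behavior of the double-loop sigma-delta modulator.
{\em IEEE Trans. Circuits Syst. II}, 40:467--479, 1993.

\bibitem{ScTe05}
R.~Schreier and G.C.~Temes.
{\em Understanding Delta-Sigma Data Converters}.
Wiley--IEEE Press, 2005.

\bibitem{Yi02}
\"O.~Y{\i}lmaz.
Stability analysis for several second-order sigma-delta methods of coarse quantization of bandlimited functions.
{\em Constr. Approx.}, 18:599--623, 2002.

\bibitem{Ze08}
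S.~Zeng.
PhD thesis, City University of New York, 2008.

\end{thebibliography}

\end{document}
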